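\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Generic infinitesimal rigidity for rotational groups\\ of arbitrary order in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise symmetry-generic infinitesimal rigidity in the Euclidean plane for every finite rotational group, with or without a joint at the centre of rotation. For groups of odd order we prove that the known sparsity counts on the quotient gain graph are sufficient. This had been established for orders below $1000$ and conjectured in general. For groups of even order we show that exactly two further families of obstructions must be added. One of them already occurs for order $4$, where it corrects the characterisation stated by La Porta and Schulze. The resulting conditions can be checked in deterministic polynomial time. The proof needs no computer calculation. It rests on an identity between stresses and motions, and on a theorem of Loewy about matrices with equal principal minors.
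\end{abstract}

\noindent\textbf{Keywords}: infinitesimal rigidity; rotational symmetry; gain graph; sparsity counts; principal minors.

\section{Introduction}

Symmetry can make a bar-joint framework flexible even though its graph is generically rigid. It is therefore natural to fix a symmetry group and to ask for a Laman-type theorem for frameworks that are as generic as the symmetry allows. If only symmetry-preserving motions are admitted, then for rotational groups in the plane the answer was given by Malestein and Theran \cite{MT} and by Jord\'an, Kaszanitzky and Tanigawa \cite{JKT}; see also \cite{Bernstein}. This paper is about the harder problem in which motions may break the symmetry.

Schulze and Tanigawa \cite{ST} attached an orbit matrix to each character of the group and studied its rank on the group-labelled quotient graph, or gain graph. They solved the problem for reflections and for rotations of order $2$ and $3$, assuming that the group acts freely on the joints. Ikeshita and Tanigawa \cite{Ikeshita,IT} found the more delicate counts needed for higher orders, and these were shown in \cite{Ikeshita} to be sufficient for odd orders below $1000$. The bound comes from a computer check of the base graphs of a Henneberg-type induction, and it was conjectured that it can be removed (see \cite[Section 7]{LS}).

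La Porta and Schulze \cite{LS0,LS} allowed a joint at the centre of rotation. The main theorem of \cite{LS}, which is the closest earlier work, states a characterisation for the orders $4$ and $6$ and for odd orders from $5$ to $1000$. The same paper shows that the counts are not sufficient for any even order at least $8$. It asks for an extension to all odd orders, and for counterexamples that do not come from bipartite graphs.

Here we settle the problem for every order $k$. We determine the row matroid of each orbit matrix (Theorem~\ref{thm:matroid}) and deduce a characterisation of infinitesimal rigidity (Theorem~\ref{thm:main}). For odd $k$ our counts are those of \cite{Ikeshita,LS}, which proves the conjecture (Corollary~\ref{cor:odd}). For even $k$ there are two more kinds of obstruction, which we call \emph{isoclinic sets} and \emph{necklaces}. Isoclinic sets explain the examples in \cite{LS} and also give a non-bipartite one. Necklaces occur whenever $4$ divides $k$. The smallest is a framework with $12$ joints, and it shows that the case $k=4$ of the main theorem of \cite{LS} is not correct as stated (Example~\ref{ex:necklace}).

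The proof has two steps. First, multiplying a stress by the angular velocities of the bars in a motion gives a fully symmetric stress. This reduces the problem to circuits of the fully symmetric matroid. Second, if such a circuit is also a circuit for another character, then two determinants must be proportional, and Loewy's theorem \cite{Loewy} lets us classify when this happens. Some ingredients are borrowed. Complex coordinates are used as in \cite{Bernstein,ADT}. Differentiating the rigidity equations against a stress at a generic point is familiar from global rigidity \cite{Connelly}. The passage from an identity between determinants to principal minors appears in \cite{CGGR}.

Sections~\ref{sec:inf} and~\ref{sec:gain} set up the orbit matrices and the counts, and prove that the counts are necessary. Section~\ref{sec:circuits} reduces sufficiency to the classification of certain critical graphs, which is carried out in Sections~\ref{sec:red} and~\ref{sec:nosep}. Section~\ref{sec:final} contains the main results, and Section~\ref{sec:even} gives examples of even order.

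\section{Infinitesimal rigidity of symmetric frameworks}\label{sec:inf}

A \emph{framework} $(\tilde G,p)$ consists of a finite simple graph and an injective map $p:V(\tilde G)\to\mathbb R^2$. An \emph{infinitesimal motion} assigns a velocity $m(q)$ to each vertex $q$ so that $\langle p(q)-p(q'),m(q)-m(q')\rangle=0$ for every edge $qq'$. It is \emph{trivial} if it comes from an infinitesimal isometry of the plane, and the framework is \emph{infinitesimally rigid} if it has only trivial infinitesimal motions. This notion is unchanged if we allow complex velocities, as we do from now on.

For $p(q)=(p_1,p_2)$ and $m(q)=(m_1,m_2)$, put $z_q=p_1+ip_2$, $w_q=p_1-ip_2$, $x_q=m_1+im_2$ and $y_q=m_1-im_2$. The equation of the edge $qq'$ becomes
\begin{equation}\label{eq:bar}
(w_q-w_{q'})(x_q-x_{q'})+(z_q-z_{q'})(y_q-y_{q'})=0,
\end{equation}
and the trivial motions are those of the form
\begin{equation}\label{eq:trivial}
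x_q=\xi+tz_q,\qquad y_q=\eta-tw_q .
\end{equation}
We will use the following standard fact over a field of rational functions.

\begin{lemma}\label{lem:clique}
Let the points $(z_q,w_q)$ have distinct first coordinates and distinct second coordinates, with no three collinear. If velocities $(x_q,y_q)$ satisfy \eqref{eq:bar} for all pairs of points, then they have the form \eqref{eq:trivial}.
\end{lemma}
\begin{proof}
For one point this is clear, and for two points $q,q'$ take $t=(x_q-x_{q'})/(z_q-z_{q'})$. After subtracting this trivial motion, the velocity of any further point satisfies two independent homogeneous equations, so it vanishes.
\end{proof}

Fix $k\geq2$. Let $\Gamma$ be the group of $k$th roots of unity, with generator $\gamma=e^{2\pi i/k}$, and suppose that $\Gamma$ acts on $\tilde G$. The framework is \emph{$\mathcal C_k$-symmetric} if $z_{gq}=gz_q$ for all $g\in\Gamma$ and all $q$. Since $p$ is injective, every vertex orbit is then free, apart from at most one \emph{fixed vertex} $v_0$ at the origin. We assume that there is at least one free orbit. The framework is \emph{$\mathcal C_k$-generic} if the system \eqref{eq:bar} has the largest possible rank among $\mathcal C_k$-symmetric frameworks with the same graph and action.

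If there is a fixed vertex, we subtract a translation and consider only motions that vanish at $v_0$. The group $\Gamma$ acts on the resulting space of motions. This space is therefore the direct sum, over $j\in\mathbb Z_k$, of the spaces of motions with
\begin{equation}\label{eq:sym}
x_{gq}=g\chi(g)x_q,\qquad y_{gq}=g^{-1}\chi(g)y_q,\qquad\text{where }\chi(g)=g^j .
\end{equation}
These are the $\rho_{-j}$-symmetric motions of \cite{LS}. The sign is immaterial, as our counts are the same for $j$ and $-j$. By \eqref{eq:trivial}, the trivial motions in the $j$th summand form a space of dimension
\[
\nu_j=\#\{i\in\{-1,0,1\}: j+i\equiv0 \pmod k\},
\]
where $i=\pm1$ are counted only if there is no fixed vertex.

\section{Gain graphs}\label{sec:gain}

Let $V$ be the set of free vertex orbits, let $n=|V|$, and choose a representative $u^\star$ of each $u\in V$. The \emph{gain graph} of $\tilde G$ has vertex set $V$, and its edge set $E$ is the set of edge orbits. The orbit of $\{u^\star,gv^\star\}$ is an edge from $u$ to $v$ with \emph{gain} $g$. It is a \emph{link} if $u\ne v$ and a \emph{loop} otherwise. The orbit of $\{u^\star,v_0\}$ is a \emph{spoke}, which we regard as an edge whose only end is $u$. Reversing an edge inverts its gain. Changing the representatives is called \emph{switching}.

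For $F\subseteq E$, let $V(F)\subseteq V$ be the set of ends of edges of $F$. We call $F$ \emph{connected} if its links form a connected graph on $V(F)$. A \emph{cycle} is a loop or a cycle of links, possibly of length two. Its gain is the product of the gains along it, with the gains of backward edges inverted, and the cycle is \emph{unbalanced} if this product is not $1$. Let $\langle F\rangle$ be the group generated by the gains of the cycles in $F$. By switching along a spanning forest we can arrange that all gains in $F$ lie in $\langle F\rangle$. We call $F$ \emph{balanced} if $\langle F\rangle=\{1\}$ and $F$ has no spoke. Note that, unlike in \cite{LS}, the fixed vertex is not counted in $V(F)$ and plays no part in connectivity.

\subsection{Orbit matrices}

Write $z_u,w_u,x_u,y_u$ for the coordinates at $u^\star$. Substituting \eqref{eq:sym} into \eqref{eq:bar} gives one equation for each edge. For a link from $u$ to $v$ with gain $g$, a loop at $u$ with gain $g$, and a spoke at $u$, the equations are, respectively,
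\begin{align}
(w_u-g^{-1}w_v)(x_u-g\chi(g)x_v)+(z_u-gz_v)(y_u-g^{-1}\chi(g)y_v)&=0,\label{eq:link}\\
(1-g\chi(g))\,w_ux_u+(\chi(g)-g)\,z_uy_u&=0,\label{eq:loop}\\
w_ux_u+z_uy_u&=0.\label{eq:spoke}
\end{align}
In \eqref{eq:loop} we have cancelled a factor $1-g^{-1}$. The \emph{orbit matrix} $R_j$ is the $|E|\times2n$ matrix of this system in the unknowns $(x,y)$. We treat the $z_u$ and $w_u$ as independent indeterminates and work over the field $K=\C(z,w)$. Reversal and switching only rescale rows, columns and indeterminates.

\begin{proposition}\label{prop:blocks}
A $\mathcal C_k$-generic framework is infinitesimally rigid if and only if $\rk_K R_j=2n-\nu_j$ for all $j\in\mathbb Z_k$.
\end{proposition}
\begin{proof}
The space of motions of a symmetric framework is the direct sum of the kernels of the matrices $R_j$ evaluated at $w=\bar z$, together with the translations if there is a fixed vertex. A non-zero polynomial in $(z,w)$ does not vanish on any non-empty open subset of $\{w=\bar z\}$. So there are frameworks at which all the $R_j$ attain their rank over $K$, and these are exactly the $\mathcal C_k$-generic ones.
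\end{proof}

\subsection{Isoclinic sets and necklaces}

Fix $j$. By \eqref{eq:loop}, a loop confines the velocity of its vertex to a line. We record this line by defining the \emph{slope} of $g=e^{2i\theta}\in\Gamma\setminus\{1\}$ to be
\[
\kappa(g)=[\,1-g\chi(g):\chi(g)-g\,]=[\,\sin((1+j)\theta):\sin((1-j)\theta)\,]\in\mathbb P^1 .
\]
The slope is undefined only if $g=\chi(g)=-1$. We have $\kappa(g^{-1})=\kappa(g)$, so we may speak of the slope of an unbalanced cycle. When $\kappa(g)$ is defined, it equals $[1:1]$ if and only if $\chi(g)=1$.

\begin{definition}
A connected set $F\subseteq E$ with no spoke is \emph{$j$-isoclinic} if some vertex lies on all of its unbalanced cycles, and the slopes of these cycles are all defined and equal.
\end{definition}

If some vertex lies on all unbalanced cycles, and these all have gain $g^{\pm1}$ for a single $g$, then such a set $F$ is called \emph{near-balanced}. This agrees with the notion in \cite{IT,LS} when $|\langle F\rangle|\geq4$.

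To \emph{inflate} a link from $u$ to $v$ with gain $g$ is to replace it by a connected balanced graph that contains $u$ and $v$, has new vertices otherwise, and whose paths from $u$ to $v$ have gain $g$.

\begin{definition}
Let $k$ and $j$ be even. A \emph{twisted double cycle} has an odd number $\ell\geq3$ of vertices $v_1,\dots,v_\ell$, and for each $i$ modulo $\ell$ it has two links from $v_i$ to $v_{i+1}$ with gains $g_i$ and $-g_i$, where $\chi(g_1\cdots g_\ell)=-1$. A \emph{$j$-necklace} is a twisted double cycle in which any number of links have been inflated.
\end{definition}

Since $j$ is even, necklaces exist only if $-1$ is a square in $\Gamma$, that is, only if $4\mid k$. Double cycles also play an exceptional role for dihedral groups \cite{JKT}.

\subsection{Gain sparsity}

\begin{definition}\label{def:sparse}
For a non-empty connected set $F\subseteq E$, let
\[
\tau_j(F)=\#\{i\in\{-1,0,1\}: g^{j+i}=1\text{ for all }g\in\langle F\rangle\},
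\]
where $i=\pm1$ are counted only if $F$ has no spoke. Put
\[
\delta_j(F)=\begin{cases}\max\{1,\tau_j(F)\}&\text{if $F$ is $j$-isoclinic or a $j$-necklace,}\\ \tau_j(F)&\text{otherwise.}\end{cases}
\]
A set $I\subseteq E$ is \emph{$j$-sparse} if $|F|\leq2|V(F)|-\delta_j(F)$ for every non-empty connected $F\subseteq I$.
\end{definition}

Thus $\delta_j(F)=3$ if $F$ is balanced, and $\delta_j(F)=2$ if $F$ has no spoke, $\langle F\rangle=\{\pm1\}$ and $j$ is odd. In all other cases $\delta_j(F)\leq1$.

\begin{proposition}\label{prop:nec}
If the rows of $R_j$ indexed by $I$ are independent, then $I$ is $j$-sparse.
\end{proposition}
\begin{proof}
We show that the equations of a non-empty connected set $F$ have $\delta_j(F)$ independent solutions on $V(F)$.

Switch so that all gains in $F$ lie in $\langle F\rangle$. The indices $i=0,1,-1$ counted by $\tau_j(F)$ give the solutions $(x,y)=(z,-w)$, $(\one,0)$ and $(0,\one)$, respectively, where $\one$ is the all-ones vector. These are independent: if $i=0$ is counted together with another index, then $F$ is balanced and so contains a link.

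Suppose that $F$ is unbalanced and $j$-isoclinic, with common vertex $v$ and slope $[a:b]$. Put $(x_v,y_v)=(bz_v,-aw_v)$, which satisfies the equations of the loops. Let $U$ be a component of $F-v$. Switch so that the links inside $U$ have gain $1$, and let $\Sigma$ be the set of gains of the links from $U$ to $v$. For $g\in\Sigma$, give the point $(gz_v,g^{-1}w_v)$ the velocity $(g\chi(g)x_v,g^{-1}\chi(g)y_v)$. For distinct $g,h\in\Sigma$, equation \eqref{eq:bar} for the two points is a multiple of \eqref{eq:loop} for the gain $g^{-1}h$. It holds because $g^{-1}h$ is the gain of a cycle of $F$. The points lie on a non-degenerate conic, so by Lemma~\ref{lem:clique} their velocities extend to a trivial motion. Assigning this motion to $U$, for each $U$, gives a non-zero solution.

Finally, consider a twisted double cycle, and put $\rho_i=w_{v_i}x_{v_i}+z_{v_i}y_{v_i}$. As $\chi(-1)=1$, the sum of the equations of the two links from $v_i$ to $v_{i+1}$ is $2(\rho_i+\chi(g_i)\rho_{i+1})=0$. These $\ell$ equations are dependent because $\prod_i(-\chi(g_i))=1$. So the $2\ell$ equations in $2\ell$ unknowns have a non-zero solution. By Lemma~\ref{lem:clique}, it extends to each inflated link as a trivial motion.
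\end{proof}

\section{Circuits of the orbit matrix}\label{sec:circuits}

In Sections~\ref{sec:circuits}--\ref{sec:nosep} we fix $j$ and work with a class of graphs that is closed under our reductions. A \emph{slider graph} $H=(V,E)$ has links with gains in $\Gamma$, as before, and \emph{sliders}. A slider $e$ has a single end $u$, a pair of coefficients $(a_e,b_e)\in\C^2$, and the equation $a_ew_ux_u+b_ez_uy_u=0$. By \eqref{eq:loop} and \eqref{eq:spoke}, a gain graph becomes a slider graph when its loops and spokes are viewed as sliders. Cycles in a slider graph consist of links, and a set is \emph{balanced} if it has no slider and no unbalanced cycle. We continue to write $n=|V|$.

Define four complex $E\times V$ matrices by the following rows, where $\one_u$ is the unit vector at $u$:
\[
\begin{array}{l|cccc}
&A&B&A'&B'\\\hline
\text{link from $u$ to $v$, gain $g$}&\one_u-g\one_v&\one_u-g^{-1}\one_v&\one_u-g\chi(g)\one_v&\one_u-g^{-1}\chi(g)\one_v\\
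\text{slider $e$ at $u$}&\one_u&\one_u&a_e\one_u&b_e\one_u
\end{array}
\]
Put $Z=Az$ and $W=Bw$; these vectors have no zero entry. Let
\[
R=\big(\diag(W)A'\mid\diag(Z)B'\big),\qquad R^\circ=\big(\diag(W)A\mid\diag(Z)B\big).
\]
For a gain graph, $R$ is the orbit matrix $R_j$, and $R^\circ$ is $R_0$ up to scaling rows.

We write $M[F]$ for the submatrix of a matrix $M$ with rows in $F$. An \emph{$M$-circuit} is a minimal set of dependent rows. All $R$-circuits and $R^\circ$-circuits are connected. The matrices $A[F]$ and $B[F]$ have the same rank $r(F)$, which is $|V(F)|$ minus the number of balanced components of $F$.

A \emph{stress} of $F$ is a vector $\omega\in K^F$ with $\omega^TR[F]=0$, and a \emph{motion} of $F$ is a vector $m=(x,y)$ with $R[F]m=0$. The \emph{angular velocity} of $e\in F$ in this motion is
\[
t_e=(A'x)_e/Z_e=-(B'y)_e/W_e .
\]
The motions with $t=0$ form the space $\ker A'[F]\oplus\ker B'[F]$.

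\begin{lemma}\label{lem:product}
If $\omega$ is a stress of $F$ and $t$ is the vector of angular velocities of a motion of $F$, then $(\omega_et_e)_{e\in F}$ lies in the left kernel of $R^\circ[F]$.
\end{lemma}
\begin{proof}
Let $\partial$ be $\partial/\partial w_v$ or $\partial/\partial z_v$. Applying $\partial$ to $R[F]m=0$ and multiplying by $\omega^T$ gives $\omega^T(\partial R[F])m=0$. For the two choices of $\partial$, this reads
\[
0=\sum_{e\in F}\omega_eB_{ev}(A'x)_e=\sum_{e\in F}\omega_et_eZ_eB_{ev},\qquad
0=\sum_{e\in F}\omega_eA_{ev}(B'y)_e=-\sum_{e\in F}\omega_et_eW_eA_{ev}.
\]
As $v$ varies, these equations say that $(\omega_et_e)$ annihilates every column of $R^\circ[F]$.
\end{proof}

The next lemma is the known description of the fully symmetric matroid \cite{MT,JKT,Bernstein}. We include the proof because it is now very short.

\begin{lemma}\label{lem:forced}
If $F\neq\emptyset$ is independent in $R^\circ$, then $|F|\leq2r(F)-1$. If $C$ is an $R^\circ$-circuit, then $|C|=2r(C)$.
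\end{lemma}
\begin{proof}
The kernel of $R^\circ[F]$ contains $\ker A[F]\oplus\ker B[F]$ and also the vector $(z,-w)$, whose angular velocities are all $1$. Hence $\rk R^\circ[F]\leq2r(F)-1$. For a circuit $C$, the left kernel is spanned by a nowhere zero vector $\omega$. Lemma~\ref{lem:product}, applied with $A'=A$ and $B'=B$, shows that $t$ is constant on $C$ for every element of the kernel. So the vectors above span the kernel, and $|C|-1=2r(C)-1$.
\end{proof}

\begin{proposition}\label{prop:circuits}
Every $R$-circuit $C$ satisfies one of the following.
\begin{itemize}
\item[(i)] Every motion of $C$ has $t=0$, and $|C|=\rk A'[C]+\rk B'[C]+1$.
\item[(ii)] $C$ is a balanced $R^\circ$-circuit, and $|C|=2|V(C)|-2$.
\item[(iii)] $C$ is an unbalanced $R^\circ$-circuit, and $|C|=2|V(C)|$. Up to a scalar, $C$ has a unique non-zero motion on $V(C)$, and all of its angular velocities are non-zero.
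\end{itemize}
\end{proposition}
\begin{proof}
If every motion has $t=0$, then $\rk R[C]=\rk A'[C]+\rk B'[C]$, and (i) holds. Otherwise, take a motion with $t\neq0$. The stress of $C$ is nowhere zero, so by Lemma~\ref{lem:product} the support of $t$ contains an $R^\circ$-circuit $C'$.

If $C'$ is balanced, then $R[C']=R^\circ[C']$ after switching. Hence $C'=C$, and (ii) follows from Lemma~\ref{lem:forced}. If $C'$ is unbalanced, then $|C'|=2|V(C')|$, so $R[C']$ is a square matrix on the columns of $V(C')$. Our motion gives a non-zero vector in its kernel. Hence $C'$ is dependent in $R$, so $C'=C$, and (iii) follows.
\end{proof}

We call a slider graph $H=(V,E)$ \emph{critical} if $V=V(E)$, $|E|=2n$, and $E$ is an $R$-circuit that has a motion with $t\neq0$. Then $E$ satisfies (iii). In particular,
\begin{equation}\label{eq:proper}
|F|\leq2r(F)-1\qquad\text{for all }\emptyset\neq F\subsetneq E .
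\end{equation}
The core of the paper is the following classification. We prepare its proof in the next two sections and complete it in Section~\ref{sec:final}.

\begin{theorem}\label{thm:critical}
Every critical slider graph is of one of the following types.
\begin{itemize}
\item[\rm(I)] Every cycle gain $g$ has $\chi(g)=1$, and every slider has $a_e=b_e$.
\item[\rm(II)] There are a vertex $v$ and a point $\kappa\in\mathbb P^1$ such that every slider is at $v$ and has $[a_e:b_e]=\kappa$, and every unbalanced cycle passes through $v$ and has slope $\kappa$.
\item[\rm(III)] The graph is a $j$-necklace.
\end{itemize}
\end{theorem}

Note that a graph of type II with $\kappa=[1:1]$ is also of type I.

\section{Reductions of critical graphs}\label{sec:red}

In this section $H$ is critical with $n\geq2$, and $m=(x,y)$ and $\omega$ denote its non-zero motion and stress. A \emph{separation} of $H$ is a partition $(F_1,F_2)$ of $E$ with $|F_1|,|F_2|\geq2$ and $r(F_1)+r(F_2)\leq n+1$. We write $V_i=V(F_i)$.

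\begin{lemma}\label{lem:sep}
\begin{itemize}
\item[(a)] Every vertex is incident with at least three edges and at most one slider. Parallel links with the same direction have distinct gains.
\item[(b)] In a separation, each $F_i$ is connected and $|F_i|=2r(F_i)-1$. Moreover, $|V_1\cap V_2|=1+\beta$, where $\beta$ is the number of balanced sets among $F_1,F_2$.
\item[(c)] Let $u,v$ be distinct vertices and $U$ a component of $H-\{u,v\}$. If the set $F_1$ of edges incident with $U$ is balanced, then $(F_1,E\setminus F_1)$ is a separation with $V_1\cap V_2=\{u,v\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:proper}; for the first claim, note that at most $2(n-1)-1$ edges avoid a given vertex.

For (b), we have $2n=|F_1|+|F_2|\leq2r(F_1)+2r(F_2)-2\leq2n$, so equality holds throughout. Applying \eqref{eq:proper} to the components of $F_i$ shows that there is only one. Hence $n+1=r(F_1)+r(F_2)=n+|V_1\cap V_2|-\beta$.

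For (c), we have $r(F_1)\leq|U|+1\leq n-1$ and $r(E\setminus F_1)\leq n-|U|$. By (a) and \eqref{eq:proper}, $3\leq|F_1|\leq2n-3$. So this is a separation, and (b) shows that both $u$ and $v$ are common vertices.
\end{proof}

We now treat the three possible values of $\beta$. In each case we use the vector
\[
\varphi=\sum_{e\in F_1}\omega_eR[e]=-\sum_{e\in F_2}\omega_eR[e].
\]
It is non-zero because $F_1$ is independent, and it is supported on the columns of $V_1\cap V_2$. It annihilates all motions of $F_1$ and all motions of $F_2$.

\begin{lemma}\label{lem:one}
Let $(F_1,F_2)$ be a separation with both sides unbalanced, and let $V_1\cap V_2=\{v\}$. There is a slider at $v$ whose addition to $F_1$ and to $F_2$ gives critical graphs $H_1$ and $H_2$. If both satisfy the conclusion of Theorem~\ref{thm:critical}, then so does $H$.
\end{lemma}
\begin{proof}
We have $(x_v,y_v)\neq0$. Otherwise, the restriction of $m$ to $V_1$, extended by zero, would be a non-zero motion of $H$ with $t=0$ on $F_2$. Put $f=w_vx_v/(z_vy_v)\in K\cup\{\infty\}$. We claim that $f$ is a constant.

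The set $F_i$ is independent and has $2|V_i|-1$ edges. So its motions on $V_i$ are the multiples of one vector, whose entries involve only the indeterminates of $V_i$. Since this holds for $i=1,2$, the function $f$ depends only on $z_v$ and $w_v$. Now let $\alpha,\alpha'\in\C^*$, and let $(x^*,y^*)$ be obtained from $(x,y)$ by substituting $(\alpha z,\alpha'w)$ for $(z,w)$. Then $(\alpha'x^*,\alpha y^*)$ is a motion of $H$, so it is proportional to $(x,y)$. Hence $f$ is invariant under all these substitutions, which proves the claim.

Thus $aw_vx_v+bz_vy_v=0$ for some non-zero $(a,b)\in\C^2$. Let $e$ be a slider at $v$ with these coefficients. Both $\varphi$ and the row of $e$ are supported at $v$ and annihilate $(x_v,y_v)$, so they are proportional. Hence $F_i+e$ has a nowhere zero stress. As $F_i$ is independent, $F_i+e$ is an $R$-circuit. It has $2|V_i|$ edges, and $m$ restricts to a motion of it with $t\neq0$. So it defines a critical graph $H_i$.

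Neither $H_i$ is of type III, since each has a slider. If $a=b$, then both are of type I. If $a\neq b$, then both are of type II with vertex $v$ and $\kappa=[a:b]$. Every cycle of $H$ lies in $F_1$ or in $F_2$, so $H$ has the same type.
\end{proof}

\begin{lemma}\label{lem:two}
Let $(F_1,F_2)$ be a separation with $F_1$ balanced and $F_2$ unbalanced. Then $H$ is obtained from a critical graph $H'$ by inflating one link to $F_1$. If $H'$ is of type I, II or III, then $H$ is of the same type.
\end{lemma}
\begin{proof}
Let $V_1\cap V_2=\{u,v\}$, and switch so that all gains in $F_1$ are $1$. The set $F_1$ is independent with $2|V_1|-3$ edges, so its motions on $V_1$ are exactly those of the form \eqref{eq:trivial}. Their restrictions to $\{u,v\}$ form the kernel of the row of a link $e$ from $u$ to $v$ with gain $1$. So $\varphi$ is a multiple of this row. As in the previous proof, $F_2+e$ is an $R$-circuit to which $m$ restricts. It has $2|V_2|$ edges, so it defines a critical graph $H'$.

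Every unbalanced cycle of $H$ gives a cycle of $H'$ with the same gain on a subset of its vertices. Hence types I and II pass from $H'$ to $H$. Type III does too, because inflating a link of a connected balanced graph gives a connected balanced graph.
\end{proof}

\begin{lemma}\label{lem:three}
If $H$ has a separation with both sides balanced, then $H$ is of type I or II.
\end{lemma}
\begin{proof}
There are no sliders. Let $V_1\cap V_2=\{v_1,v_2,v_3\}$, and switch so that all gains in $F_1$ are $1$. There is a map $h:V_2\to\Gamma$ such that each link of $F_2$, from $u$ to $v$ say, has gain $h_u^{-1}h_v$. As in Lemma~\ref{lem:two}, the motion $m$ is trivial on each side after the appropriate switching. That is,
\begin{align*}
x_u&=\xi+tz_u,& y_u&=\eta-tw_u&&(u\in V_1),\\
h_u\chi(h_u)x_u&=\xi'+t'h_uz_u,& h_u^{-1}\chi(h_u)y_u&=\eta'-t'h_u^{-1}w_u&&(u\in V_2),
\end{align*}
with $t\neq0$. Use the subscript $i$ for values at $v_i$, and put $\chi_i=\chi(h_i)$. Then
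\[
(t'-\chi_it)z_i=\chi_i\xi-h_i^{-1}\xi',\qquad (t'-\chi_it)w_i=h_i\eta'-\chi_i\eta\qquad(i=1,2,3).
\]
Choose a non-zero $c\in\C^3$ with $\sum c_i\chi_i=\sum c_ih_i^{-1}=0$. The first equations give $\sum c_i(t'/t-\chi_i)z_i=0$, so $t'/t\in\C(z)$. In the same way the second equations give $t'/t\in\C(w)$. Hence $t'/t$ is a constant, and it equals $\chi_i$ whenever $c_i\neq0$.

If $\chi_1=\chi_2=\chi_3$, then $H$ is of type I. Otherwise some $c_i$ vanishes, say $c_3=0$. Then $c_1,c_2\neq0$, so $\chi_1=\chi_2$, $c_1=-c_2$ and $h_1=h_2$. Hence every unbalanced cycle passes through $v_3$ and has gain $g^{\pm1}$, where $g=h_1^{-1}h_3$. If $g=\chi(g)=-1$, then $A'$ has a non-zero kernel. This gives a non-zero motion with all angular velocities zero, which is impossible. So $\kappa(g)$ is defined, and $H$ is of type II.
\end{proof}

\section{Critical graphs with no separation}\label{sec:nosep}

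In this section $H$ is critical, has $n\geq2$, and has no separation. A vertex is \emph{balancing} if the edges not incident with it form a balanced set.

\begin{lemma}\label{lem:conn}
The graph $H-v$ is connected for every vertex $v$. If $H$ has two balancing vertices, then it consists of four parallel links.
\end{lemma}
\begin{proof}
Suppose that $H-v$ is disconnected. The edges incident with one of its components and the remaining edges have only the vertex $v$ in common. By Lemma~\ref{lem:sep}(a) they form a separation, a contradiction.

Let $u$ and $v$ be balancing. Then there are no sliders. Suppose that $H-\{u,v\}$ has a component $U$, and switch so that the links inside $U$ have gain $1$. The links from $U$ to $u$ have a common gain because $v$ is balancing, and likewise for the links from $U$ to $v$. So the edges incident with $U$ form a balanced set, and Lemma~\ref{lem:sep}(c) gives a separation. Hence $n=2$.
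\end{proof}

\subsection{Comparing two determinants}

For a square matrix $\Pi$ indexed by $E$, let $\Pi[F,F']$ be the submatrix with rows in $F$ and columns in $F'$. The matrix is \emph{irreducible} if $\Pi[F,E\setminus F]\neq0$ for all $\emptyset\neq F\subsetneq E$. We use the following theorem; see \cite{CGGR} for a recent account and a generalisation.

\begin{theorem}[Loewy \cite{Loewy}]\label{thm:loewy}
Let $\Pi$ and $\Pi'$ be $E\times E$ matrices over a field, with $|E|\geq4$, whose corresponding principal minors of all orders are equal. Suppose that $\Pi$ is irreducible. Suppose also that for every partition $(F_1,F_2)$ of $E$ with $|F_1|,|F_2|\geq2$, at least one of $\Pi[F_1,F_2]$ and $\Pi[F_2,F_1]$ has rank at least $2$. Then $\Pi'=D\Pi D^{-1}$ or $\Pi'=D\Pi^TD^{-1}$ for some invertible diagonal matrix $D$.
\end{theorem}

\begin{proposition}\label{prop:alt}
At least one of the following holds.
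\begin{itemize}
\item[\rm(S)] $\im A'=D\im A$ and $\im B'=D\im B$ for some invertible diagonal complex matrix $D$.
\item[\rm(T)] $B^T\Lambda A'=A^T\Lambda B'=0$ for some invertible diagonal complex matrix $\Lambda$.
\end{itemize}
\end{proposition}
\begin{proof}
For indeterminates $s=(s_e)_{e\in E}$, put
\[
P(s)=\det\big(A\mid\diag(s)B\big),\qquad Q(s)=\det\big(A'\mid\diag(s)B'\big).
\]
We first show that $P$ and $Q$ are proportional. Let $\sigma_e=Z_e/W_e$. At $s=\sigma$ the two matrices are $R^\circ$ and $R$ up to scaling rows, so $P(\sigma)=Q(\sigma)=0$.

The Jacobian matrix of $\sigma$ with respect to $(z,w)$ is $R^\circ$, up to scaling rows and columns. Since $E$ is an $R^\circ$-circuit, the $\sigma_e$ form a minimal algebraically dependent family over $\C$. Their ideal of relations is therefore generated by one irreducible polynomial $P_0$, which involves every $s_e$. Now $P$ and $Q$ are divisible by $P_0$ and have degree at most one in each variable. So both are constant multiples of $P_0$.

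Neither multiple is zero. Indeed, $(A'\mid\diag(\sigma)B')$ has corank one, with kernel spanned by the motion $(x,y)$ and left kernel spanned by $(\omega_eW_e)_e$. Its adjugate is a non-zero multiple of the product of these two vectors. So $\partial Q/\partial s_e(\sigma)$ is a non-zero multiple of $\omega_eW_e(B'y)_e=-\omega_et_eW_e^2\neq0$. The same argument applies to $P$.

Choose $s^0\in(\C^*)^E$ with $P(s^0)\neq0$, and put $S=\diag(s^0)$. Let $\Pi$ be the projection of $\C^E$ onto $S\im B$ along $\im A$, and let $\Pi'$ be the projection onto $S\im B'$ along $\im A'$. For $s_e=s^0_e(1+\zeta_e)$ we have $(A\mid\diag(s)B)=(I+\diag(\zeta)\Pi)(A\mid SB)$, and similarly for $A',B'$. Hence
\[
\det(I+\diag(\zeta)\Pi)=\frac{P(s)}{P(s^0)}=\frac{Q(s)}{Q(s^0)}=\det(I+\diag(\zeta)\Pi').
\]
Comparing coefficients shows that $\Pi$ and $\Pi'$ have equal principal minors. This polynomial in $\zeta$ is irreducible and involves every variable, so $\Pi$ is irreducible.

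Let $(F_1,F_2)$ be a partition of $E$, and let $J$ be the coordinate projection onto $\C^{F_1}$. We compute the rank of $\Pi J-J\Pi$ in two ways. In the standard basis it is $\rk\Pi[F_1,F_2]+\rk\Pi[F_2,F_1]$. On the other hand, $\Pi J-J\Pi$ maps $\ker\Pi$ into $\im\Pi$ and $\im\Pi$ into $\ker\Pi$. If $L$ is either of these $n$-dimensional spaces, the kernel of the restriction to $L$ is
\[
\{\lambda\in L:J\lambda\in L\}=(L\cap\C^{F_1})\oplus(L\cap\C^{F_2}),
\]
which has dimension $(n-r(F_2))+(n-r(F_1))$. Therefore
\[
\rk\Pi[F_1,F_2]+\rk\Pi[F_2,F_1]=2\big(r(F_1)+r(F_2)-n\big).
\]
As $H$ has no separation, this is at least $4$ when $|F_1|,|F_2|\geq2$. So Theorem~\ref{thm:loewy} applies.

If $\Pi'=D\Pi D^{-1}$, comparing kernels and images gives (S). If $\Pi'=D\Pi^TD^{-1}$, then $\im A'=D(S\im B)^\perp$ and $S\im B'=D(\im A)^\perp$, where $\perp$ refers to the standard bilinear form. This gives (T) with $\Lambda=SD^{-1}$.
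\end{proof}

Reversal and switching rescale the columns of $A,B,A',B'$ and multiply their $e$th rows by constants of the form $\alpha,\alpha^{-1},\alpha\alpha',\alpha^{-1}\alpha'$, respectively. So they preserve each of (S) and (T). Below, $g_e$ is the gain of a link $e$, and $\chi_e=\chi(g_e)$.

\subsection{The transposed case}

\begin{lemma}\label{lem:T}
If {\rm(T)} holds, then $H$ is of type I or III.
\end{lemma}
\begin{proof}
Let $\Lambda=\diag(\lambda_e)$. For distinct vertices $u,v$, direct all links between them from $u$ to $v$. The $(u,v)$ and $(v,u)$ entries of the two products in (T) give
\begin{equation}\label{eq:off}
\sum\lambda_eg_e=\sum\lambda_eg_e^{-1}=\sum\lambda_e\chi_eg_e=\sum\lambda_e\chi_eg_e^{-1}=0,
\end{equation}
where the sums run over these links. The $(v,v)$ entries give
\begin{equation}\label{eq:diag}
\sum_{\text{links leaving }v}\lambda_e+\sum_{\text{links entering }v}\lambda_e\chi_e
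=-\sum_{\text{sliders at }v}\lambda_ea_e=-\sum_{\text{sliders at }v}\lambda_eb_e .
\end{equation}
By \eqref{eq:off}, adjacent vertices are joined by at least two links. If there are exactly two, $e$ and $f$, then $g_e^2=g_f^2$. Their gains are distinct, so \eqref{eq:off} yields
\begin{equation}\label{eq:pair}
g_f=-g_e,\qquad\lambda_f=\lambda_e,\qquad\chi_f=\chi_e .
\end{equation}

Suppose that $n\geq3$. By Lemma~\ref{lem:conn}, the underlying simple graph is $2$-connected, so it has at least $n$ edges. As $|E|=2n$, the graph $H$ is a cycle with every link doubled, and it has no sliders. By \eqref{eq:pair}, $k$ and $j$ are even. Direct the links around the cycle, and let the $i$th pair have gains $\pm g_i$ and weight $\lambda_i$. Then \eqref{eq:diag} gives $\lambda_{i+1}=-\chi(g_i)\lambda_i$, so $\chi(g_1\cdots g_n)=(-1)^n$. Thus $H$ is of type I if $n$ is even, and of type III if $n$ is odd.

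Suppose that $n=2$. Each vertex has at most one slider, so $a_e=b_e$ for every slider by \eqref{eq:diag}. If there are two links, then $H$ is of type I by \eqref{eq:pair}. If there are three, direct them away from the vertex with no slider. Then $\sum\lambda_eg_e^i=0$ for $i=-1,0,1$, which is impossible for three distinct gains by the Vandermonde determinant. If there are four links, then both $(\lambda_e)$ and $(\lambda_e\chi_e)$ solve these three equations. The solution space is one-dimensional, so $\chi_e$ is constant and $H$ is of type I.
\end{proof}

\subsection{The similar case}

\begin{lemma}\label{lem:S}
If {\rm(S)} holds, then $H$ is of type I, II or III.
\end{lemma}
\begin{proof}
Suppose first that $H$ consists of four parallel links, all with the same direction. Their gains are distinct, so there is a nowhere zero vector $\mu$ with $\sum\mu_eg_e^i=0$ for $i=-1,0,1$. Then $B^T\diag(\mu)A=A^T\diag(\mu)B=0$. Hence (T) holds with $\Lambda=\diag(\mu)D^{-1}$, and Lemma~\ref{lem:T} applies. By Lemma~\ref{lem:conn}, we may now assume that there is at most one balancing vertex.

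Write $D=\diag(d_e)$, $DA=A'N$ and $DB=B'N'$, where $N$ and $N'$ are invertible. Let $u$ be a vertex that is not balancing, and let $F$ be the set of edges not incident with $u$. Since $H-u$ is connected and unbalanced, $\rk A'[F]=\rk A[F]=n-1$. So $\ker A'[F]$ is spanned by $\one_u$. This kernel contains $N\one_u$, and hence $N\one_u=\alpha_u\one_u$ with $\alpha_u\neq0$. In the same way $N'\one_u=\alpha'_u\one_u$. Comparing the columns at $u$ for any link incident with $u$ gives $\alpha_u=\alpha'_u$, and then
\begin{equation}\label{eq:d}
d_e=\begin{cases}\alpha_u&\text{if $e$ is a link leaving $u$,}\\ \chi_e\alpha_u&\text{if $e$ is a link entering $u$,}\\ a_e\alpha_u=b_e\alpha_u&\text{if $e$ is a slider at $u$.}\end{cases}
\end{equation}
If no vertex is balancing, then $\alpha_u=\chi_e\alpha_v$ for each link $e$ from $u$ to $v$, and $a_e=b_e$ for each slider. So $H$ is of type I.

Now let $v$ be the only balancing vertex. All sliders are at $v$, and all unbalanced cycles pass through $v$. Switch so that the links of $H-v$ have gain $1$. Direct the other links towards $v$, and let $\Sigma$ be the set of their gains. Since $H-v$ is connected, \eqref{eq:d} shows that $d_e$ has the same value on all links, and we scale $D$ so that this value is $1$.

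Put $(x,y)=(Nz,-N'w)$. Then $A'x=DZ$ and $B'y=-DW$, so $(x,y)$ is a motion. The links of $H-v$ show that $x_u=\xi+z_u$ and $y_u=\eta-w_u$ for all $u\neq v$, for some $\xi,\eta\in K$. The links into $v$ then give
\[
g\chi(g)x_v=\xi+gz_v,\qquad g^{-1}\chi(g)y_v=\eta-g^{-1}w_v\qquad(g\in\Sigma).
\]
Up to inversion, the gain of an unbalanced cycle is $c=g^{-1}h$ for distinct $g,h\in\Sigma$. Subtracting the equations for $g$ and $h$, we obtain
\[
\chi(g)\,(1-c\chi(c))\,x_v=(1-c)z_v,\qquad\chi(g)\,(\chi(c)-c)\,y_v=(c-1)w_v .
\]
So $\kappa(c)$ is defined and equals $[z_vy_v:-w_vx_v]$. For a slider $e$ we have $a_ex_v=d_ez_v$ and $b_ey_v=-d_ew_v$, so $[a_e:b_e]$ is the same point. Hence $H$ is of type II.
\end{proof}

\section{Final combinatorial results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We use induction on $|E|$. If $n=1$, then $H$ consists of two sliders with proportional non-zero rows, so it is of type II. Let $n\geq2$. If $H$ has a separation, apply Lemma~\ref{lem:one}, \ref{lem:two} or~\ref{lem:three}; the critical graphs produced there have fewer edges than $H$. If it has none, apply Proposition~\ref{prop:alt} and Lemmas~\ref{lem:T} and~\ref{lem:S}.
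\end{proof}

We now return to gain graphs.

\begin{theorem}\label{thm:matroid}
Let $k\geq2$ and $j\in\mathbb Z_k$. A set of edges of a gain graph indexes independent rows of $R_j$ if and only if it is $j$-sparse.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:nec}, it suffices to show that every $R_j$-circuit $C$ has $|C|>2|V(C)|-\delta_j(C)$. We follow the cases of Proposition~\ref{prop:circuits}.

In case (i), since $C$ is connected, the kernel of $A'[C]$ on $V(C)$ has dimension at most one. It is non-zero only if $C$ has no spoke and $g^{j+1}=1$ for all $g\in\langle C\rangle$. The same holds for $B'[C]$ with $j-1$ in place of $j+1$. Hence $|C|\geq2|V(C)|-\tau_j(C)+1$.

In case (ii), $\delta_j(C)=3$ and $|C|=2|V(C)|-2$.

In case (iii), $C$ is critical and $|C|=2|V(C)|$, so we need $\delta_j(C)\geq1$. No row of $C$ is zero, so every loop in $C$ has a slope. If $C$ is of type I, then $\chi$ is trivial on $\langle C\rangle$, and so $\tau_j(C)\geq1$. If $C$ is of type II and has a spoke, then $\kappa=[1:1]$, and so $C$ is of type I. If $C$ is of type II and has no spoke, then it is $j$-isoclinic. If $C$ is of type III, then it is a $j$-necklace.
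\end{proof}

Together with Proposition~\ref{prop:blocks}, this gives our main result.

\begin{theorem}\label{thm:main}
Let $k\geq2$, and let $(\tilde G,p)$ be a $\mathcal C_k$-generic framework with $n\geq1$ free vertex orbits and possibly a fixed vertex. Then $(\tilde G,p)$ is infinitesimally rigid if and only if, for every $j\in\mathbb Z_k$, its gain graph contains a $j$-sparse set of $2n-\nu_j$ edges.
\end{theorem}

For odd $k$ the counts simplify, because slopes coincide only for obvious reasons.

\begin{lemma}\label{lem:odd}
Let $k$ be odd, and let $g,h\in\Gamma\setminus\{1\}$ satisfy $\kappa(g)=\kappa(h)$. Then $h=g^{\pm1}$, or $g^{j+i}=h^{j+i}=1$ for some $i\in\{-1,0,1\}$.
\end{lemma}
\begin{proof}
The function $\phi(g)=(g-1)/(g+1)$ is defined and injective on $\Gamma$. It satisfies $\phi(g^{-1})=-\phi(g)$ and $\phi(g^2)=2\phi(g)/(1+\phi(g)^2)$. If $\kappa(g)=[a:b]$, then $(a-b)/(a+b)=\phi(g^j)/\phi(g)$. So the hypothesis says that
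\[
\phi_1\phi_2=\phi_3\phi_4,\qquad\text{where }(\phi_1,\phi_2,\phi_3,\phi_4)=(\phi(g^j),\phi(h),\phi(g),\phi(h^j)).
\]
If this product is zero, then $g^j=h^j=1$. Otherwise, apply the automorphism $\gamma\mapsto\gamma^2$ of $\mathbb Q(\gamma)$, which exists because $k$ is odd. It gives $(1+\phi_1^2)(1+\phi_2^2)=(1+\phi_3^2)(1+\phi_4^2)$, and hence $\phi_1+\phi_2=\epsilon(\phi_3+\phi_4)$ for some $\epsilon=\pm1$. The pairs $\{\phi_1,\phi_2\}$ and $\{\epsilon\phi_3,\epsilon\phi_4\}$ have the same sum and product, so they coincide. Thus either $h=g^\epsilon$, or $g^j=g^\epsilon$ and $h^j=h^\epsilon$.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $k\geq3$ be odd. A $\mathcal C_k$-generic framework is infinitesimally rigid if and only if, for every $j\in\mathbb Z_k$, its gain graph contains a set of $2n-\nu_j$ edges whose non-empty connected subsets $F$ satisfy
\[
|F|\leq\begin{cases}
2|V(F)|-3&\text{if $F$ is balanced,}\\
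2|V(F)|-1&\text{if $|\langle F\rangle|$ divides $j$,}\\
2|V(F)|-1&\text{if $F$ has no spoke and $|\langle F\rangle|$ divides $j-1$ or $j+1$,}\\
2|V(F)|-1&\text{if $F$ is near-balanced,}\\
2|V(F)|&\text{in every case.}
\end{cases}
\]
\end{corollary}
\begin{proof}
There are no necklaces, and the value $\tau_j(F)=2$ does not occur. All slopes are defined, so near-balanced sets are $j$-isoclinic. Conversely, by Lemma~\ref{lem:odd}, a $j$-isoclinic set $F$ is near-balanced or has $\tau_j(F)\geq1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

In the language of \cite{LS}, these are the $(2,0,3,1)$-gain counts for $j=0$, the $(2,1,3,1)$-gain counts for $j=\pm1$, and the $\mathbb Z_k^j$-gain counts otherwise. So the main theorem of \cite{LS} holds for all odd $k$.

\begin{corollary}\label{cor:alg}
The ranks of all the matrices $R_j$ can be computed deterministically in time polynomial in the size of $\tilde G$. In particular, $\mathcal C_k$-generic infinitesimal rigidity can be decided in polynomial time, with $k$ part of the input.
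\end{corollary}
\begin{proof}
By the greedy algorithm, it suffices to decide whether $I+e$ is independent, given that $I$ is. We compute exactly in $\mathbb Q(\gamma)$, and use matroid partition and submodular function minimisation \cite{Schrijver}.

First test whether $|F|\leq\rk A'[F]+\rk B'[F]$ for all $F\subseteq I+e$. If not, then $I+e$ is dependent. If so, then $I+e$ has no circuit as in Proposition~\ref{prop:circuits}(i), and $|F|\leq2r(F)$ for all $F\subseteq I+e$. By submodularity, the sets $F\subseteq I+e$ with $e\in F$ and $|F|=2r(F)$ are closed under intersection. By Lemma~\ref{lem:forced} and Proposition~\ref{prop:circuits}, a circuit in $I+e$ must be the smallest of them. So if there is no such set, then $I+e$ is independent. Otherwise compute the smallest one, $F^*$, which is connected by minimality.

If $\tau_j(F^*)\geq1$ or $F^*$ is $j$-isoclinic, then $F^*$ violates its count and $I+e$ is dependent. Both conditions can be tested by switching along spanning trees, after deleting each vertex in turn for the second.

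In the remaining case, if $I+e$ is dependent, then $F^*$ is critical and not of type I or II. Repeat the following step on $F^*$ for as long as possible: find vertices $u,v$ and a component $U$ of the graph minus $\{u,v\}$ whose incident edges form a balanced set meeting both $u$ and $v$, and replace these edges by the corresponding link. If the result is a twisted double cycle, then $F^*$ is a $j$-necklace, and $I+e$ is dependent. Conversely, suppose that $F^*$ is critical. By Lemmas~\ref{lem:sep}(c) and~\ref{lem:two}, the result is critical and not of type I or II, so it is a $j$-necklace. Since no further step is possible, Lemma~\ref{lem:sep}(a) and (c) show that it is a twisted double cycle.
\end{proof}

\section{Rotation groups of even order}\label{sec:even}

We finish by showing that neither of the new obstructions can be omitted.

\begin{example}
Let $k\geq8$ be even and $j=k/2$. Every odd power of $\gamma$ other than $-1$ has slope $[1:-1]$. So a vertex with two loops of gains $\gamma$ and $\gamma^3$ is $j$-isoclinic, and its two rows are dependent. This is the basic example of \cite[Section 8]{LS}.
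\end{example}

\begin{example}
Let $k=30$, and take one vertex with loops of gains $\gamma$ and $\gamma^4$. This gain graph satisfies all the counts of \cite{LS}: it is not near-balanced, its gains generate $\Gamma$, and neither gain has order $2$. For $j=11$, however,
\[
\kappa(\gamma)=[\sin72^\circ:-\sin60^\circ]=[\sin288^\circ:-\sin240^\circ]=\kappa(\gamma^4).
\]
So the circulant graph with jumps $1$ and $4$, placed on a regular $30$-gon, is infinitesimally flexible. It contains a $5$-cycle, and so it is a non-bipartite counterexample of the kind asked for in \cite{LS}.
\end{example}

\begin{example}\label{ex:necklace}
Let $4\mid k$. Take a triangle with every link doubled, where the three pairs have gains $\pm1$, $\pm1$ and $\pm\gamma$. Its balanced subsets are forests. Its subsets with gain group $\{\pm1\}$ have at most $2|V(F)|-2$ edges, and all its proper non-empty subsets have at most $2|V(F)|-1$ edges. The whole graph has gain group $\Gamma$ and is not near-balanced. So it satisfies the $\mathbb Z_k^j$-gain counts of \cite{LS} for $2\leq j\leq k-2$, and deleting any link leaves a graph that is both $(2,0,3,1)$- and $(2,1,3,1)$-gain tight. But it is a twisted double cycle for $j=k/2$, so every symmetric realisation is infinitesimally flexible.

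For $k=4$ this contradicts the main theorem of \cite{LS}, so we also check it directly. Take $q_1,q_2,q_3\in\C$ and put $q_{s+3}=iq_s$ for $s=1,2,3$. The $12$ joints are $\pm q_1,\dots,\pm q_6$, and bars join each of $\pm q_s$ to each of $\pm q_{s+1}$, with indices modulo $6$. Consider velocities $m(q)\in\mathbb R^2=\C$ with $m(iq)=-i\,m(q)$. There are six real unknowns and six equations. Adding the equations of the bars from $q_s$ to $q_{s+1}$ and to $-q_{s+1}$ gives
\[
\langle q_s,m(q_s)\rangle+\langle q_{s+1},m(q_{s+1})\rangle=0\qquad(s=1,2,3).
\]
These three equations are dependent, since $\langle q_4,m(q_4)\rangle=-\langle q_1,m(q_1)\rangle$. So there is a non-zero solution. It is not trivial, because $\nu_2=0$.
\end{example}

\begin{remark}
For $k=4,6$ and $2\leq j\leq k-2$, evaluating $\kappa$ shows that $\kappa(g)=\kappa(h)$ only if $h=g^{\pm1}$. So for these $j$, Theorem~\ref{thm:matroid} confirms the counts of \cite{LS} when $k=6$, and necklaces are the only correction when $k=4$. For every even $k$, the bound $2|V(F)|-2$ for sets with no spoke and $\langle F\rangle=\{\pm1\}$ is also needed when $j=\pm1$, although it is not part of the $(2,1,3,1)$-gain count. For instance, a loop with gain $-1$ then gives a zero row.
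\end{remark}

For general even $k$, the relation $\kappa(g)=\kappa(h)$ is an explicit equation between two products of sines, and it depends only on $k$ and $j$. Our results do not require a list of its solutions, and we have not made one. Such equations in rational angles are classified in \cite{Myerson}.

\end{document}
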